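\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Time decay for Aharonov-Bohm operators]
{Time decay for Aharonov-Bohm Schr\"odinger operators without resolvent expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo and Kova\v{r}\'{\i}k found the leading term, as $t\to\infty$, of the Schr\"odinger group with an Aharonov-Bohm field of flux $\alpha$ and a compactly supported electric potential. We give a short proof of their theorem. The asymptotics are transferred from the free group by an elementary Wiener lemma, so the resolvent is neither expanded at zero nor differentiated. The proof also replaces the original weight $e^{|x|^4}$ by $(1+|x|)^s$ with any $s>1+\operatorname{dist}(\alpha,\Z)$, and this range is optimal.
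\end{abstract}

\maketitle

\section{\bf Introduction}

The local decay of a Schr\"odinger group is governed by the bottom of the continuous spectrum of its generator. Since the work of Jensen and Kato \cite{JK}, and of Murata \cite{Mu}, the usual way to exploit this has three steps. One expands the resolvent and its derivatives at zero energy, bounds the derivatives at high energy, and takes a Fourier transform.

Grillo and Kova\v{r}\'{\i}k \cite{GK} carried out these steps for $H=H_\alpha+V$, where $H_\alpha$ is the Aharonov-Bohm operator in $\R^2$ with flux $0<|\alpha|\le 1/2$ and $V$ is bounded with compact support. In the absence of a zero resonance they proved that
\begin{equation}\label{intro}
e^{-itH}P_c=(it)^{-1-|\alpha|}\,(1+G_0V)^{-1}\,\G\,(1+VG_0)^{-1}+o(t^{-1-|\alpha|}),\qquad t\to\infty,
\end{equation}
in $L^2$-spaces with weights $e^{\pm|x|^4}$. Here $G_0$ is the Green operator of $H_\alpha$ and $\G$ is an explicit operator of rank one or two. They also conjectured that polynomial weights suffice. The closest later results known to us rest on resolvent expansions as well. Kova\v{r}\'{\i}k \cite{Ko} treats smooth magnetic fields with weights of order $s>5/2$, and Christiansen, Datchev and Yang \cite{CDY} expand the cut-off resolvent for several Aharonov-Bohm poles.

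\smallskip

Our purpose is to show that \eqref{intro} is a soft consequence of the case $V=0$. The weighted free group $U(t)$ decays like $|t|^{-1-|\alpha|}$, so it is \emph{integrable in time}. Its Fourier transform $\widehat U$ is $2\pi$ times the weighted spectral density of $H_\alpha$. The corresponding object for $H$ is
$$
W(\lambda)\,\widehat U(\lambda)\,W(\lambda)^*,
$$
where $W$ is a weighted version of $(1+(H_\alpha-\lambda-i0)^{-1}V)^{-1}$. Functions with a tail of order $|t|^{-1-|\alpha|}$ form a convolution algebra, in which the coefficient of the tail obeys the Leibniz rule. A Wiener lemma shows that $W$ comes from this algebra. Since $\widehat U(0)=0$, the Leibniz rule leaves a single term, and this term is \eqref{intro}.

This removes from the proof the power series for the resolvent, all estimates of its derivatives, the high energy commutator estimates and the asymptotic lemmas on Fourier integrals. No limiting absorption principle or dispersive estimate has to be quoted. Besides textbook operator theory we use only classical formulas for Bessel functions and unique continuation for the Laplacian.

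\smallskip

The tools have a history. The localization argument in Lemma \ref{lem-wiener} is Wiener's \cite{Wi}, and the operator-valued inversion theorem goes back to Bochner and Phillips \cite{BP}. Scalar algebras of functions with prescribed tails were studied by Chover, Ney and Wainger \cite{CNW}. Operator-valued Wiener lemmas were brought to Strichartz and dispersive estimates by Beceanu \cite{Be} and by Beceanu and Goldberg \cite{BG}, whose way of localizing we follow. What we add is the use of an algebra that records the tail. It turns this method for proving bounds into a proof of the exact asymptotics.

The results are stated in section \ref{sec-results}. The free group is treated in section \ref{sec-waves}, and \eqref{intro} is proved in sections \ref{sec-res} and \ref{sec-time}.

\section{\bf Preliminaries}

Let $A(x)=\alpha|x|^{-2}(-x_2,x_1)$, and let $H_\alpha$ be the Friedrichs extension in $L^2=L^2(\R^2)$ of
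$$
(-i\nabla+A)^2\qquad\text{on}\quad C_0^\infty(\R^2\setminus\{0\}).
$$
Conjugation by $e^{i\theta}$ shifts the flux by one, so we take $|\alpha|\le1/2$. For a bounded real function $V$ we put $H=H_\alpha+V$ and denote by $P_c$ the projection onto the continuous subspace of $H$.

\begin{remark}
With this sign the $m$-th partial wave has order $|m+\alpha|$, as in the formulas of \cite{GK}. The expression $(i\nabla+A)^2$ written there is literally our $H_{-\alpha}$. Both signs of $\alpha$ are covered below.
\end{remark}

\subsection{Notation}
We write
$$
\mu=|\alpha|,\qquad p=1+\mu,\qquad \nu_m=|m+\alpha|\quad(m\in\Z).
$$
The points $x,y$ have polar coordinates $(r,\theta)$, $(r',\theta')$, and $r_<=\min\{r,r'\}$, $r_>=\max\{r,r'\}$. The angular Fourier series of $f$ is $\sum_m f_m(r)e^{im\theta}$. With $w=(1+|x|^2)^{1/2}$ and $\rho=e^{|x|^4}$ we set
$$
L^2_s=w^{-s}L^2,\qquad L^2_\rho=\rho^{-1/2}L^2,\qquad L^2_{1/\rho}=\rho^{1/2}L^2,
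$$
with the natural norms. The spaces of bounded operators $L^2\to L^2$, $L^2_s\to L^2_{-s}$ and $L^2_\rho\to L^2_{1/\rho}$ are denoted by $\B$, $\B(s,-s)$ and $\B(\rho,\rho^{-1})$. Scalar products are linear in the second entry, powers have their principal values, and
$$
\widehat F(\lambda)=\int_\R e^{it\lambda}F(t)\,dt .
$$

\section{\bf Main results}\label{sec-results}

\subsection{The free group}
Let $\G$ be the operator with kernel
$$
\G(x,y)=\frac{1}{4\pi\Gamma(1+\mu)}\Big(\frac{rr'}{4}\Big)^{\mu}\sum_{m:\ \nu_m=\mu}e^{im(\theta-\theta')} .
$$
The sum equals $1$ if $\mu<1/2$, and $1+e^{\mp i(\theta-\theta')}$ if $\alpha=\pm1/2$. In the notation of \cite{GK}, $\G$ is thus $\G_1$ in the first case and $\G_1+\G_2$ in the second. The following is \cite[Thm.~3.1]{GK}. We include a full proof.

\begin{theorem}\label{thm-free}
Let $|\alpha|\le1/2$. For $t>0$ the operator $e^{-itH_\alpha}$ acts on compactly supported functions in $L^2$ through a kernel which is continuous in $t$ and satisfies, for all $x,y$,
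\begin{gather}
|e^{-itH_\alpha}(x,y)|\le C\min\{t^{-1},\,(rr')^{\mu}\,t^{-p}\},\label{free-bound}\\
\lim_{t\to\infty}(it)^{p}\,e^{-itH_\alpha}(x,y)=\G(x,y).\label{free-limit}
\end{gather}
\end{theorem}

\subsection{The perturbed group}
Let $\alpha\ne0$ and let $G_0$ be the symmetric operator with kernel
\begin{equation}\label{g0}
G_0(x,y)=\frac1{4\pi}\sum_{m\in\Z}\frac{e^{im(\theta-\theta')}}{\nu_m}\Big(\frac{r_<}{r_>}\Big)^{\nu_m}.
\end{equation}
Since $\sum\nu_m^{-2}<\infty$, Parseval's identity shows that $G_0$ is Hilbert-Schmidt from $L^2_s$ to $L^2_{-s}$ for $s>1$. The hypothesis on $V$ is that of \cite{GK}.

\begin{assumption}\label{ass}
$V$ is real, bounded and of compact support, and $1+G_0V$ is injective on $L^2_{1/\rho}$.
\end{assumption}

By the Fredholm alternative, $1+G_0V$ is then invertible on $L^2_{1/\rho}$ and on its subspace $L^2_{-s}$, $s>1$. By duality, $1+VG_0$ is invertible on $L^2_\rho$ and on $L^2_s$.

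\begin{theorem}\label{thm-main}
Let $0<|\alpha|\le1/2$, let Assumption \ref{ass} hold, and let $s>1+|\alpha|$. Then, as $t\to\infty$,
\begin{equation}\label{main}
e^{-itH}P_c=(it)^{-1-|\alpha|}\,(1+G_0V)^{-1}\,\G\,(1+VG_0)^{-1}+o(t^{-1-|\alpha|})
\end{equation}
in the norm of $\B(s,-s)$, and
\begin{equation}\label{main-bound}
\|e^{-itH}P_c\|_{\B(s,-s)}\le C\,(1+t)^{-1-|\alpha|}\qquad\text{for all }t>0 .
\end{equation}
Both statements also hold in $\B(\rho,\rho^{-1})$.
\end{theorem}

The last sentence is \cite[Thm.~3.6]{GK}. It follows from the rest because the embeddings $L^2_\rho\subset L^2_s$ and $L^2_{-s}\subset L^2_{1/\rho}$ are continuous.

\begin{remark}
The statement in $\B(s,-s)$ confirms the expectation of \cite[Rem.~3.7]{GK}. The range of $s$ cannot be enlarged. Indeed, if \eqref{main-bound} holds for $V=0$, then Theorem \ref{thm-free}, tested on compactly supported functions, gives $\G\in\B(s,-s)$. This forces $r^\mu\in L^2_{-s}$, that is, $s>1+\mu$.
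\end{remark}

\section{\bf Partial wave decomposition}\label{sec-waves}

\subsection{Classical formulas}
On the $m$-th angular Fourier coefficient, $H_\alpha$ acts as $h_{\nu_m}$. Here $h_\nu$ is the Friedrichs realization of $-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ in $L^2((0,\infty),r\,dr)$. The Hankel transform of order $\nu$ turns $h_\nu$ into multiplication by $k^2$, and for $\im z>0$
\begin{equation}\label{green}
(h_\nu-z)^{-1}(r,r')=\frac{i\pi}{2}\,J_\nu(\sqrt z\,r_<)\,H^{(1)}_\nu(\sqrt z\,r_>),
\end{equation}
where $H^{(1)}_\nu=J_\nu+iY_\nu$; see for instance \cite{BDG}. Weber's integral \cite[10.22.67]{DLMF} then gives, for $\re\tau>0$,
\begin{equation}\label{weber}
e^{-\tau h_\nu}(r,r')=\int_0^\infty e^{-\tau k^2}J_\nu(kr)J_\nu(kr')\,k\,dk
=\frac1{2\tau}\,e^{-\frac{r^2+r'^2}{4\tau}}I_\nu\Big(\frac{rr'}{2\tau}\Big).
\end{equation}
For $\nu>0$ and $\re\zeta\ge0$ we have, by \cite[10.25.2, 10.32.4]{DLMF} and continuity up to the imaginary axis,
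\begin{align}
I_\nu(\zeta)&=\frac{(\zeta/2)^\nu}{\Gamma(1+\nu)}\,\big(1+\delta_\nu(\zeta)\big),\qquad |\delta_\nu(\zeta)|\le e^{|\zeta|^2/4}-1,\label{series}\\
I_\nu(\zeta)&=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\zeta\cos\phi}\,e^{\pm i\nu\phi}\,d\phi-\frac{\sin\pi\nu}{\pi}\int_0^\infty e^{-\zeta\cosh\sigma-\nu\sigma}\,d\sigma .\label{schlafli}
\end{align}

\subsection{Proof of Theorem \ref{thm-free}}
For $\alpha=0$ the kernel is $(4\pi it)^{-1}e^{i|x-y|^2/4t}$ and the claims are clear. Let $\alpha\neq0$. By \eqref{series}, the series
$$
S(\zeta,\phi)=\sum_{m\in\Z}I_{\nu_m}(\zeta)\,e^{im\phi},\qquad \re\zeta\ge0,
$$
converges uniformly for bounded $\zeta$, and uniformly in $\phi$
\begin{equation}\label{small}
S(\zeta,\phi)=\frac{(\zeta/2)^\mu}{\Gamma(1+\mu)}\sum_{m:\ \nu_m=\mu}e^{im\phi}+o(|\zeta|^\mu),\qquad\zeta\to0 .
\end{equation}
Summing \eqref{weber} over the partial waves we get, for $\re\tau>0$,
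\begin{equation}\label{kernel}
e^{-\tau H_\alpha}(x,y)=\frac1{4\pi\tau}\,e^{-\frac{r^2+r'^2}{4\tau}}\,S\Big(\frac{rr'}{2\tau},\theta-\theta'\Big).
\end{equation}
On the set $\re\tau\ge0$, $\tau\neq0$, the right side is jointly continuous in $(\tau,x,y)$ and $e^{-\tau H_\alpha}$ is strongly continuous. Hence \eqref{kernel} remains valid for $\tau=it$ on compactly supported functions. Now \eqref{small} gives \eqref{free-limit}. It also gives \eqref{free-bound}, once we know that $S$ is bounded for $\zeta\in i\R$.

This boundedness is due to \cite{FFFP}. We derive it from the known splitting of the kernel into a geometric and a diffractive term, cf.\ \cite{GYZZ}. By the symmetry $(\alpha,\phi)\mapsto(-\alpha,-\phi)$ and continuity in $\phi$, we may assume $\alpha>0$ and $|\phi|<\pi$. For $\nu=\nu_m$, the first term of \eqref{schlafli} is the $m$-th Fourier coefficient of $e^{\zeta\cos\phi-i\alpha\phi}$ on $(-\pi,\pi)$. The second terms form two geometric series, over $m\ge0$ and $m<0$:
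$$
\sum_{m\in\Z}\sin(\pi\nu_m)\,e^{-\nu_m\sigma+im\phi}
=\sin(\pi\alpha)\Big(\frac{e^{-\alpha\sigma}}{1+e^{i\phi-\sigma}}+\frac{e^{\alpha\sigma}}{1+e^{i\phi+\sigma}}\Big).
$$
For fixed $\phi$ their partial sums are $O(e^{-\alpha\sigma})$, so we may sum under the integral and obtain
$$
S(\zeta,\phi)=e^{\zeta\cos\phi-i\alpha\phi}-\frac{\sin\pi\alpha}{\pi}\int_0^\infty e^{-\zeta\cosh\sigma}\,
\frac{\cosh((1-\alpha)\sigma)+e^{-i\phi}\cosh(\alpha\sigma)}{\cosh\sigma+\cos\phi}\,d\sigma .
$$
Put $b=|1+e^{i\phi}|$. The denominator equals $\cosh\sigma-1+b^2/2$. Thus for $\zeta\in i\R$ the modulus of the integrand is at most
$$
\frac{\cosh((1-\alpha)\sigma)+\cosh(\alpha\sigma)-2}{\cosh\sigma-1}+\frac{2b}{\sigma^2+b^2}.
$$
The first term is integrable and does not depend on $\phi$. The second has integral $\pi$. \qed

\section{\bf The resolvent}\label{sec-res}

From now on $\alpha$, $V$ and $s$ are as in Theorem \ref{thm-main}.

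\subsection{The free resolvent}
Put
$$
U(t)=w^{-s}e^{-itH_\alpha}w^{-s},\qquad\text{so that}\quad\|U(t)\|\le1,\quad U(-t)=U(t)^* .
$$
Since $s>1+\mu$, the function $(rr')^\mu w(x)^{-s}w(y)^{-s}$ belongs to $L^2(\R^4)$. By Theorem \ref{thm-free} and dominated convergence, $U(t)$ is therefore Hilbert-Schmidt and norm continuous for $t\ne0$, and in norm
\begin{equation}\label{U-tail}
\lim_{t\to+\infty}t^pU(t)=i^{-p}\,w^{-s}\G w^{-s}.
\end{equation}
In particular $\|U(\cdot)\|$ is integrable. Hence
$$
K(z)=i\int_0^\infty e^{itz}U(t)\,dt,\qquad \im z\ge0,
$$
is compact and norm continuous in $z$. It equals $w^{-s}(H_\alpha-z)^{-1}w^{-s}$ for $\im z>0$, and by continuity for $z<0$. For real $\lambda$ we have
\begin{equation}\label{imK}
K(\lambda)-K(\lambda)^*=i\,\widehat U(\lambda),\qquad\text{and so}\qquad \widehat U(\lambda)=0\quad\text{for }\lambda\le0,
\end{equation}
the case $\lambda=0$ following by continuity.

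Write $R_0(z)=w^sK(z)w^s\in\B(s,-s)$, and let $f\in L^2$ have compact support. For fixed $r>0$, the kernel \eqref{green} converges as $z\to\lambda\ge0$, uniformly for bounded $r'$. For $\lambda=k^2>0$ this gives
\begin{equation}\label{boundary}
(R_0(\lambda)f)_m(r)=\frac{i\pi}2\int_0^\infty J_{\nu_m}(kr_<)\,H^{(1)}_{\nu_m}(kr_>)\,f_m(r')\,r'\,dr' .
\end{equation}
For $\lambda=0$ the limiting kernel is $(2\nu)^{-1}(r_</r_>)^\nu$, because $J_\nu(\xi)\sim(\xi/2)^\nu/\Gamma(1+\nu)$ and $H^{(1)}_\nu(\xi)\sim-\frac i\pi\Gamma(\nu)(\xi/2)^{-\nu}$ as $\xi\to0$. Comparing with \eqref{g0} we find $R_0(0)=G_0$.

\subsection{The perturbed resolvent}
The function $v=w^{2s}V$ is bounded and real. Define
\begin{equation}\label{M}
M(z)=1+K(z)v=w^{-s}\,(1+R_0(z)V)\,w^s\in\B .
\end{equation}

\begin{lemma}\label{lem-inv}
$M(\lambda)$ is invertible for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
As $K(\lambda)$ is compact, it suffices to show that $u\in L^2_{-s}$ and $u+R_0(\lambda)Vu=0$ imply $u=0$. For $\lambda=0$ this is Assumption \ref{ass}.

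For $\lambda=k^2>0$ we use the classical argument of Rellich. The function $f=-Vu$ is supported in a disc $\{r\le R\}$, and $u=R_0(\lambda)f$. Let $c_m=\int_0^R J_{\nu_m}(kr)f_m(r)\,r\,dr$. The kernel in \eqref{boundary} is symmetric and bounded on $(0,R)^2$, with imaginary part $\frac\pi2J_{\nu_m}(kr)J_{\nu_m}(kr')$. Since $\langle f,u\rangle=-\int V|u|^2$ is real,
$$
0=\im\langle f,u\rangle=\pi^2\sum_{m\in\Z}|c_m|^2 .
$$
For $r>R$, formula \eqref{boundary} now reads $u_m(r)=\frac{i\pi}2c_mH^{(1)}_{\nu_m}(kr)=0$. So $u$ vanishes for $r>R$.

Being the limit of $R_0(\lambda+i\eps)f$, the function $u$ solves $(-i\nabla+A)^2u=(\lambda-V)u$ in distributions away from the origin. On the slit plane $\Omega=\{r>0,\ 0<\theta<2\pi\}$ we have $A=\alpha\nabla\theta$. Thus $\psi=e^{i\alpha\theta}u$ solves $\Delta\psi=(V-\lambda)\psi$ in $\Omega$, and in particular $\psi\in H^2_{\rm loc}(\Omega)$. By unique continuation \cite[Thm.~XIII.63]{RS}, an $H^2_{\rm loc}$ function which satisfies $|\Delta\psi|\le C|\psi|$ on a connected open set, and vanishes on a nonempty open subset, vanishes identically. Hence $u=0$.
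\end{proof}

\begin{proposition}\label{prop-stone}
For all $f\in L^2$ and $t\in\R$,
\begin{equation}\label{stone}
\langle f,w^{-s}e^{-itH}P_c\,w^{-s}f\rangle=\frac1{2\pi}\int_0^\infty e^{-it\lambda}\,\big\langle f,\,M(\lambda)^{-1}\,\widehat U(\lambda)\,(M(\lambda)^{-1})^*f\big\rangle\,d\lambda ,
\end{equation}
and the integral converges absolutely.
\end{proposition}

\begin{proof}
The resolvent identity reads $M(z)\,w^{-s}(H-z)^{-1}w^{-s}=K(z)$ for $\im z>0$. By Lemma \ref{lem-inv} and continuity, $M(z)$ is invertible in a neighborhood of $[0,\infty)$ in the closed upper half-plane. So $w^{-s}(H-z)^{-1}w^{-s}$ extends continuously to an interval $(-\delta,\infty)$, with boundary value $M^{-1}K$. By \eqref{imK},
$$
M^{-1}K-(M^{-1}K)^*=M^{-1}\big(KM^*-MK^*\big)(M^{-1})^*=i\,M^{-1}\,\widehat U\,(M^{-1})^* .
$$
By Stone's formula, the spectral measure of $H$ for the vector $w^{-s}f$ is absolutely continuous on $(-\delta,\infty)$, with density $(2\pi)^{-1}\langle f,M^{-1}\widehat U(M^{-1})^*f\rangle$. Such vectors are dense, so $H$ has no eigenvalue in $[0,\infty)$.

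Finally, $w^{-s}(H_\alpha+1)^{-1/2}$ is compact because $K(-1)$ is. Hence $V$ is relatively compact with respect to $H_\alpha$, and by Weyl's theorem the negative spectrum of $H$ is discrete. Therefore $P_c=1_{[0,\infty)}(H)$, and \eqref{stone} follows.
\end{proof}

\section{\bf Time decay}\label{sec-time}

\subsection{A Wiener lemma}
Let $\T$ be the space of bounded, norm continuous functions $F:\R\setminus\{0\}\to\B$ for which the norm limits
$$
F^\pm=\lim_{t\to\pm\infty}|t|^pF(t)
$$
exist. It is a Banach space with the norm $\|F\|_\T=\sup_t(1+|t|)^p\|F(t)\|$. Since $p>1$, it embeds continuously in $L^1(\R;\B)$, whose norm we denote by $\|\cdot\|_1$.

\begin{lemma}\label{lem-alg}
If $F,Q\in\T$, then $F*Q\in\T$ and
\begin{equation}\label{leibniz}
(F*Q)^\pm=F^\pm\,\widehat Q(0)+\widehat F(0)\,Q^\pm .
\end{equation}
If $E\in\T$ and $\|E\|_1<1$, then $\sum_{n\ge1}\|E^{*n}\|_\T<\infty$.
\end{lemma}

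\begin{proof}
The convolution of an integrable function with a bounded one is bounded and continuous. For $t>0$,
$$
t^p(F*Q)(t)=\int_{-\infty}^{t/2}\big[\,t^pF(t-\tau)\,Q(\tau)+F(\tau)\,t^pQ(t-\tau)\,\big]\,d\tau .
$$
Here $t-\tau\ge t/2$, so dominated convergence gives \eqref{leibniz} at $+\infty$. The limit at $-\infty$ is obtained in the same way.

If $t=t_1+\dots+t_n$, then $(1+|t|)^p\le n^p\sum_j(1+|t_j|)^p$. Hence $\|E^{*n}\|_\T\le n^{p+1}\|E\|_\T\|E\|_1^{n-1}$, which is summable.
\end{proof}

Consequently, the set
$$
\A=\{B+\widehat F:\ B\in\B,\ F\in\T\}
$$
is an algebra of functions of $\lambda\in\R$ under pointwise multiplication. It contains the scalar functions in $C_0^\infty(\R)$. By the Neumann series,
\begin{equation}\label{neumann}
E\in\T,\quad\|E\|_1<1\qquad\Longrightarrow\qquad(1+\widehat E)^{-1}\in\A .
\end{equation}

\begin{lemma}\label{lem-wiener}
Let $F\in\T$ and suppose that $1+\widehat F(\lambda)$ is invertible for all $\lambda\ge0$. Then some $W\in\A$ coincides with $(1+\widehat F)^{-1}$ on $[0,\infty)$.
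\end{lemma}

\begin{proof}
Fix a scalar Schwartz function $\eta$ such that $\widehat\eta$ has compact support and equals $1$ near $0$. The function $\eta_{\eps,a}(t)=\eps e^{-iat}\eta(\eps t)$ has Fourier transform $\widehat\eta((\lambda-a)/\eps)$.

\emph{Near a point $a\ge0$.} Let $E=\eta_{\eps,a}*F-\eta_{\eps,a}\widehat F(a)\in\T$. Then $\widehat E=\widehat F-\widehat F(a)$ near $a$. Moreover
$$
E(t)=\int_\R\eps e^{-ia(t-\tau)}\big[\eta(\eps t-\eps\tau)-\eta(\eps t)\big]F(\tau)\,d\tau ,
$$
so that
$$
\|E\|_1\le\int_\R\|\eta(\cdot-\eps\tau)-\eta\|_1\,\|F(\tau)\|\,d\tau\to0\qquad\text{as }\eps\to0 .
$$
Put $B=(1+\widehat F(a))^{-1}$ and choose $\eps$ with $\|BE\|_1<1$. By \eqref{neumann}, $W_a=(1+B\widehat E)^{-1}B$ belongs to $\A$. It equals $(1+\widehat F)^{-1}$ on an open interval $I_a\ni a$.

\emph{Near infinity.} Let $E=F-\eta_{L,0}*F\in\T$. Since $\int\eta=1$,
$$
\|E\|_1\le\int_\R|\eta(\tau)|\,\|F-F(\cdot-\tau/L)\|_1\,d\tau\to0\qquad\text{as }L\to\infty .
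$$
Choose $L$ with $\|E\|_1<1$. Then $W_\infty=(1+\widehat E)^{-1}\in\A$ equals $(1+\widehat F)^{-1}$ on a half-line $[\Lambda,\infty)$, because $\widehat E=\widehat F$ there.

Cover $[0,\Lambda]$ by finitely many intervals $I_{a_j}$, and take $\chi_j\in C_0^\infty(I_{a_j})$ with $\sum\chi_j=1$ on $[0,\Lambda]$. Then $W=(1-\sum\chi_j)W_\infty+\sum\chi_jW_{a_j}$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By \eqref{U-tail} and $U(-t)=U(t)^*$ we have $U\in\T$. On the real line $M=1+\widehat F$, where $F(t)=i\,1_{\{t>0\}}U(t)v$ also belongs to $\T$. Lemmas \ref{lem-inv} and \ref{lem-wiener} provide $W\in\A$ with $W=M^{-1}$ on $[0,\infty)$.

Write $W=B+\widehat Q$ with $B\in\B$ and $Q\in\T$, and put $Q^\sharp(t)=Q(-t)^*$. By Lemma \ref{lem-alg}, the functions
$$
\Psi=BU+Q*U,\qquad\Phi=\Psi B^*+\Psi*Q^\sharp
$$
lie in $\T$. Their transforms are $\widehat\Psi=W\widehat U$ and $\widehat\Phi=W\widehat UW^*$, and both vanish for $\lambda\le0$ by \eqref{imK}. The right side of \eqref{stone} is therefore the Fourier inversion integral of $\langle f,\Phi(\cdot)f\rangle$, which is integrable and continuous for $t\ne0$. By polarization,
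$$
w^{-s}e^{-itH}P_c\,w^{-s}=\Phi(t),\qquad t\neq0 .
$$
Since $\Phi\in\T$, this proves \eqref{main-bound}. It also shows that the left side equals $t^{-p}\Phi^++o(t^{-p})$ as $t\to\infty$.

It remains to compute $\Phi^+$. As $\widehat U(0)=\widehat\Psi(0)=0$, the Leibniz rule \eqref{leibniz} gives
$$
\Psi^+=W(0)\,U^+,\qquad \Phi^+=\Psi^+\,W(0)^* .
$$
By \eqref{M} and $R_0(0)=G_0$,
$$
W(0)=w^{-s}(1+G_0V)^{-1}w^s,\qquad W(0)^*=w^s(1+VG_0)^{-1}w^{-s}.
$$
Inserting the value of $U^+$ from \eqref{U-tail} we arrive at
$$
\Phi^+=i^{-p}\,w^{-s}\,(1+G_0V)^{-1}\,\G\,(1+VG_0)^{-1}\,w^{-s},
$$
which is \eqref{main}. \qed

\begin{thebibliography}{GYZZ}

\bibitem[Be]{Be} M.~Beceanu, \emph{New estimates for a time-dependent Schr\"odinger equation}, Duke Math. J. \textbf{159} (2011), 417--477.

\bibitem[BG]{BG} M.~Beceanu and M.~Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. \textbf{314} (2012), 471--481.

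\bibitem[BP]{BP} S.~Bochner and R.~S.~Phillips, \emph{Absolutely convergent Fourier expansions for non-commutative normed rings}, Ann. of Math. \textbf{43} (1942), 409--418.

\bibitem[BDG]{BDG} L.~Bruneau, J.~Derezi\'nski and V.~Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e \textbf{12} (2011), 547--590.

\bibitem[CNW]{CNW} J.~Chover, P.~Ney and S.~Wainger, \emph{Functions of probability measures}, J. Analyse Math. \textbf{26} (1973), 255--302.

\bibitem[CDY]{CDY} T.~J.~Christiansen, K.~Datchev and M.~Yang, \emph{Low energy resolvent asymptotics of the multipole Aharonov--Bohm Hamiltonian}, SIAM J. Math. Anal. \textbf{57} (2025), 6282--6299.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 10, \texttt{https://dlmf.nist.gov/10}.

\bibitem[FFFP]{FFFP} L.~Fanelli, V.~Felli, M.~A.~Fontelos and A.~Primo, \emph{Time decay of scaling critical electromagnetic Schr\"odinger flows}, Comm. Math. Phys. \textbf{324} (2013), 1033--1067.

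\bibitem[GYZZ]{GYZZ} X.~Gao, Z.~Yin, J.~Zhang and J.~Zheng, \emph{Decay and Strichartz estimates in critical electromagnetic fields}, J. Funct. Anal. \textbf{282} (2022), 109350.

\bibitem[GK]{GK} G.~Grillo and H.~Kova\v{r}\'{\i}k, \emph{Weighted dispersive estimates for two-dimensional Schr\"odinger operators with Aharonov-Bohm magnetic field}, J. Differential Equations \textbf{256} (2014), 3889--3911; arXiv:1210.7648.

\bibitem[JK]{JK} A.~Jensen and T.~Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. \textbf{46} (1979), 583--611.

\bibitem[Ko]{Ko} H.~Kova\v{r}\'{\i}k, \emph{Resolvent expansion and time decay of the wave functions for two-dimensional magnetic Schr\"odinger operators}, Comm. Math. Phys. \textbf{337} (2015), 681--726.

\bibitem[Mu]{Mu} M.~Murata, \emph{Asymptotic expansions in time for solutions of Schr\"odinger-type equations}, J. Funct. Anal. \textbf{49} (1982), 10--56.

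\bibitem[RS]{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem[Wi]{Wi} N.~Wiener, \emph{Tauberian theorems}, Ann. of Math. \textbf{33} (1932), 1--100.

\end{thebibliography}

\end{document}
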